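\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rare Channels and the Divergence of the Annealing Time of a Driven Flux-Line Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current-induced annealing of a metastable flux-line lattice is solved near threshold in a bistable channel model with random pinning. The two empirical laws that fit the measured annealing time emerge as limits of this one model. If cooling leaves a fixed ordered fraction, the time diverges as $\epsilon^{-\alpha}[\ln(1/\epsilon)]^{-3\alpha/4}$, where $\epsilon$ is the excess current and $\alpha$ is found exactly. If that fraction is very small, the time diverges as $\exp(\pi\lambda/\sqrt{\epsilon})$, where $1/\lambda$ is the mean width of a weakly pinned layer. In this second case the prefactor is also determined, and the voltage relaxes as a single exponential. Both laws are proved for the full nonlinear equation.
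\end{abstract}

\maketitle

A flux-line lattice (FLL) cooled through the peak effect retains the disorder of the high temperature phase and is strongly pinned. A current $I$ above a threshold $I^*$ converts it into an ordered, weakly pinned lattice. Henderson, Andrei, Higgins and Bhattacharya \cite{hend} found that in 2H-NbSe$_2$ the time $t_r$ needed for this conversion diverges at $I^*$. Their data fit $t_r\propto(I-I^*)^{-\alpha}$, with $\alpha\approx4$ drifting with field, and also fit $\ln t_r\sim(I-I^*)^{-1/2}$ fairly well. Except very near $I^*$, the voltage follows $V=V_f(1-e^{-t/t_r})$. They suggested that ordered channels open across the sample and widen, and that the channel spacing diverges at $I^*$. The form of the divergence was left unexplained.

In this Letter we derive both laws, and the exponential relaxation, from one equation of motion built on that suggestion. The channels, their density and their speed of growth all follow from the equation. Which law applies depends on how much order the cooling leaves behind. The results are theorems about a phenomenological model. We report no new measurements and do not derive the model from the motion of individual flux lines.

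Channel growth has since been inferred from transport \cite{xiao} and seen in simulations \cite{olson}. A spatially uniform model reproduces many of the transients, but takes a diverging time as input \cite{ravi}. Transient times near plastic depinning have fitted exponents of about 1.4 to 1.6 \cite{plastic}, well below 4. The closest theories concern other systems. Benzi {\it et al.} \cite{benzi} obtained a power law for the fluidization of a yield stress fluid without disorder, from the slowing of a single front. Nandi, Biroli and Tarjus \cite{nandi} argued that rare droplets give the metastable random-field Ising model a lifetime with an essential singularity, whose constant they left undetermined. Our mechanism combines such rare regions, which go back to Lifshitz \cite{lif}, with Kolmogorov-Avrami growth \cite{kjma}. To our knowledge the exact laws below, and their common origin, are new.

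Let $x$ run along the current. Slices at different $x$ are in series and carry the same $I$, and flux crosses the sample within each slice. Let $u(x,t)$ be the ordered, mobile fraction of a slice. Then $V=V_f\langle u\rangle$, where $V_f$ is the voltage of the ordered FLL. The brackets denote the average along an infinite sample, or equivalently over the disorder. Conversion requires contact between the two phases, and order wins where $u$ exceeds a local threshold $a$. In microscopic units of length and time we take
\begin{equation}
u_t=u_{xx}+f(u;a),\qquad f(u;a)=g(u)(u-a),
\label{model}
\end{equation}
with $g(u)=u(1-u)$. The same equation has been used for the fluidization of sand \cite{aranson}. Cooling leaves a uniform ordered fraction $\theta$. The threshold rises with pinning and falls with current:
\begin{equation}
u(x,0)=\theta,\qquad a(x)=\theta-\epsilon+p(x).
\end{equation}
Here $p\ge0$ and $\epsilon\propto I-I^*$, so that $I^*$ is the current at which the lowest value of $a$ equals $\theta$. For $\epsilon<0$, $u$ decays to zero everywhere.

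The excess pinning $p$ equals $\kappa^2$ in strong slabs of thickness $b$. These alternate with weak layers, where $p=0$, whose widths $w_j$ are independent with ${\rm Prob}(w_j>w)=e^{-\lambda w}$. The pattern is stationary, with $\rho=1/(b+1/\lambda)$ layers per unit length. We assume $\theta+\kappa^2\le3/10$, so that an established channel can cross the slabs. We define $t_r$ as the first time at which $V=(1-1/e)V_f$.

Our first result is a power law.

(I) \emph{Fix $\theta>0$ and put}
\begin{equation}
t_{\rm I}=\epsilon^{-\alpha}[\ln(1/\epsilon)]^{-3\alpha/4},\qquad
\alpha=\frac{4\lambda}{\sqrt{\theta(1-\theta)}} .
\label{power}
\end{equation}
\emph{There is a constant $C$ such that, for every $s>0$, all limit points of $1-V(st_{\rm I})/V_f$ as $\epsilon\to0^+$ lie between $e^{-Cs}$ and $e^{-s/C}$. The ratio $t_r/t_{\rm I}$ stays between two positive constants.}

The second result involves an extrapolation length. Put $\sigma=\tanh\kappa b$ and
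\begin{equation}
M(l)=\frac{l+\sigma/\kappa}{1+\kappa\sigma l},\qquad
\ell_j^{\pm}=M(w_{j\pm1}+\ell^{\pm}_{j\pm1}).
\label{ell}
\end{equation}
For $l\ge0$ the map $M$ takes values in $[\sigma/\kappa,1/(\kappa\sigma)]$, and $0<M'\le1-\sigma^2$. The recursion therefore defines bounded variables $\ell_j^\pm$. They are independent of each other and of $w_j$, and have a common distribution, that of $\ell$ say.

(II) \emph{Let $\epsilon\to0^+$ with $0<\theta\le\epsilon^5$ and with $\ln(1/\theta)$ bounded by a fixed power of $1/\epsilon$. Put}
\begin{equation}
t_{\rm II}=\frac{1}{2cn},\qquad
n=\rho\,\langle e^{\lambda\ell}\rangle^2\,e^{-\pi\lambda/\sqrt{\epsilon}},
\label{ess}
\end{equation}
\emph{where $c$ is the front speed of Eq.~(\ref{speed}), which is independent of $\epsilon$ and $\theta$. Then $V(st_{\rm II})/V_f\to1-e^{-s}$ for every $s>0$, and $t_r/t_{\rm II}\to1$.}

The proofs rest on the comparison principle for Eq.~(\ref{model}). Constants $C$ are independent of $\epsilon$ and of the disorder realization, and $G_t$ is the heat kernel. For $0\le a\le3/10$ and $0\le u\le1$ one has $|f_u|\le1$. Suppose two such solutions have the same $a$ on $[x-D,x+D]$ and start with $u_1\le u_2$ there. The Feynman-Kac formula then gives the locality bound
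\begin{equation}
u_1(x,t)-u_2(x,t)\le2e^{\,t-D^2/4t}.
\label{local}
\end{equation}

We begin with the growth of a single channel. Front speeds in random media have been constructed by subadditivity in Ref.~\cite{fronts}. We follow that approach and prove the uniform estimates we need. Let $\phi$ solve $\phi''+f(\phi;3/10)=0$ with $\phi(0)=1/2$ and $\phi'(0)=0$. Since $\int_0^{1/2}f(v;a)\,dv=(5-16a)/192$, we have
\begin{equation}
\int_u^{1/2}f(v;3/10)\,dv>0\qquad(0\le u<1/2).
\label{area}
\end{equation}
So $\phi$ reaches zero with nonzero slope at some points $\pm R$, and we set $\phi=0$ beyond them. For any medium with $0\le a(x)\le3/10$, let $U=U^y$ be the solution starting from $\phi(x-y)$. We claim that
\begin{equation}
U_t\ge m\,g(U)\qquad(t\ge1),
\label{rate}
\end{equation}
with $0<m<1$ independent of the medium.

The derivative $U_t$ solves ${\cal L}U_t=0$, where ${\cal L}=\partial_t-\partial_x^2-f_u(U;a)$. Its initial value is the nonnegative measure $\phi''+f(\phi;a)$, which has point masses at $y\pm R$. At $t=1$, $U_t$ thus exceeds a constant times $G_1(x-y-R)+G_1(x-y+R)$. Since $U\le e\,G_1*U(\cdot,0)$, it follows that $U_t\ge m_1U$ at $t=1$, with $m_1>0$.

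Next, $U_t\ge m_2>0$ wherever $U=1/2$ and $t\ge1$. If not, take a sequence of media and of such points along which $U_t\to0$, and translate the points to the origin. By parabolic estimates a subsequence of $U$ and $U_t$ converges locally uniformly, while $a$ converges weakly. In the limit $U_t\ge0$ vanishes at the origin, and so at earlier times by the strong maximum principle. This gives a stationary solution $0\le\Psi\le1$ on the whole line, with $\Psi(0)=1/2$ and $\Psi''+f(\Psi;3/10)\le0$. Follow it in a direction in which it initially does not increase. Integration gives $\Psi'^2/2\ge\int_\Psi^{1/2}f(v;3/10)\,dv$. By Eq.~(\ref{area}) $\Psi$ crosses zero, which is impossible.

Now choose $m\le\min(m_1,2m_2,1/2)$ and put $Z=U_t-m\min(U,1-U)$. Then $Z\ge0$ at $t=1$ and on the set $U=1/2$. Elsewhere,
\[
{\cal L}Z=\begin{cases}mU^2(1+a-2U)\ge0,&U<1/2,\\
m(1-U)^2(2U-a)\ge0,&U>1/2.\end{cases}
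\]
The maximum principle gives $Z\ge0$, which proves Eq.~(\ref{rate}).

Equation (\ref{rate}) says that $\ln[U/(1-U)]$ grows at rate at least $m$ at every point. Let $\tau(y,x)$ be the first time at which $U^y\ge\phi(\cdot-x)$. Suppose $U^y(x,t)\ge\eta$ with $t\ge1$. The bound $|U_x|\le C$ and the heat kernel give a lower bound on $U^y$ over $[x-R,x+R]$ at time $t+1$, depending only on $\eta$. Equation (\ref{rate}) raises it to $1/2$ in a bounded time. Conversely, $U^y(x,t)\ge1/2$ once $t\ge\tau(y,x)$. Hence
\begin{equation}
\begin{aligned}
U^y(x,t)&<\eta&&\text{for }1\le t<\tau(y,x)-C_\eta,\\
U^y(x,t)&>1-\eta&&\text{for }t>\tau(y,x)+C_\eta.
\end{aligned}
\label{arrive}
\end{equation}
The same argument bounds $\tau$ for $|x-y|\le1$. By comparison $\tau$ is subadditive, so $\tau(y,x)\le C(1+|x-y|)$. For the medium $a=p$, which is mixing and reflection symmetric in law, the subadditive ergodic theorem \cite{kingman} gives almost surely
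\begin{equation}
\lim_{|y|\to\infty}\frac{\tau(y,0)}{|y|}=\frac1c,\qquad
\frac{1-2\kappa^2}{\sqrt2}\le c\le\frac1{\sqrt2}.
\label{speed}
\end{equation}
The bounds on $c$ come from comparison with uniform media, where the speed is $(1-2a)/\sqrt2$ \cite{fife}.

No order appears ahead of the front. Where $U<m$, Eq.~(\ref{rate}) gives $U_{xx}\ge(m-U)g(U)>0$, so $U$ has no local maximum below $m$. Let $y$ be large and negative. The supremum of $U^y$ over $x\ge0$ is small at $t=1$ and continuous in time, and while it is below $m$ it must be attained at $x=0$. Thus, for $\eta<m$,
\begin{equation}
U^y(0,t)\le\eta\ \Longrightarrow\ U^y(x,t)\le\eta\ \text{ for all }x\ge0.
\label{ahead}
\end{equation}
The mirror statement holds for large positive $y$.

We now prove (I) by finding which layers open a channel. Put $r=\theta(1-\theta)$. In an infinitely wide layer the solution $\bar u(t)$ is uniform, and $z=\bar u-\theta+\epsilon$ obeys $\dot z=g(\bar u)z$ with $z(0)=\epsilon$. Define $T$ by $\bar u(T)=\theta+r/8$. Up to this time $r\le g(\bar u)\le r+z$, so for small $\epsilon$
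\begin{equation}
\int_0^Tz\,dt\le\frac14,\qquad T=\frac1r\ln\frac1\epsilon+O(1).
\end{equation}
The deficit $v=\bar u-u\ge0$ starts from zero and obeys exactly
\begin{equation}
v_t=v_{xx}+Av-Bv^2-v^3+p\,g(u),
\label{deficit}
\end{equation}
where $A=g(\bar u)+(1-2\bar u)z$ and $B=1+\theta-\epsilon-3\bar u$. For $t\le T$ we have $r\le A\le r+2z$ and $1/4\le B\le1$. Each slab therefore launches a front of disorder into the adjacent layers. A layer opens only if its center orders before these fronts arrive.

To locate the fronts we use Bramson's theorem \cite{bramson}. Let $Q_t=Q_{xx}+rQ-\beta Q^2$, with nonzero initial data in $[0,r/\beta]$ that vanish for large positive $x$. Put
\[
X(t)=2\sqrt r\,t-\frac{3}{2\sqrt r}\ln t .
\]
For each $\delta\in(0,r/\beta)$ there is a $K$ such that, at large $t$, $Q>\delta$ for $0\le x\le X(t)-K$ and $Q<\delta$ for $x\ge X(t)+K$. We show that the critical width is, to within a constant,
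\begin{equation}
w_c=2X(T)=\frac{4\ln(1/\epsilon)-3\ln\ln(1/\epsilon)}{\sqrt r}+O(1).
\label{wc}
\end{equation}
A critical size of order $\ln(1/\epsilon)$ was found for localized initial data in a uniform medium by Alfaro, Ducrot and Faye \cite{adf}. Here both coefficients in Eq.~(\ref{wc}) are needed, since $w_c$ will be exponentiated.

Suppose first that all layers are narrower than $w_c-C_1$. For $t\le1$ we have $\theta/e\le u\le1/2$. The source in Eq.~(\ref{deficit}) then makes $v(\cdot,1)$ exceed a positive constant on every slab. Also $v_t\ge v_{xx}+rv-2v^2$ everywhere. Apply Bramson's theorem on both sides of each slab, with $\beta=2$ and $\delta=r/4$. For $C_1$ large it gives $v(\cdot,T)\ge r/4$ on the whole line. Hence $u(\cdot,T)\le\theta-r/8$, which is below the smallest value of $a$. After time $T$, $u$ decays exponentially, at a rate bounded below independently of $\epsilon$.

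Suppose instead that a layer $[0,w]$ has $w>w_c+C_1$, with arbitrary surroundings. Inside it, $v\exp(-2\int_0^tz)$ is a subsolution of the equation for $Q$ with $\beta=1/4$. Let $Q$ start from $4r$ on $x<0$ and from zero on $x>0$. Comparison with the heat equation gives $Q(0,t)\ge2r\ge\bar u$ for $t\le T$, which controls $v$ at the edges of the layer. A sum of two solutions of this equation is a supersolution, so
\[
v(x,T)\le e^{1/2}\,[Q(x,T)+Q(w-x,T)].
\]
Taking $\delta=r/64$, we find $u(\cdot,T)\ge\theta+r/16$ on an interval of length at least $C_1-2K$. A uniform solution starting at this level reaches $3/4$ in a bounded time. For $C_1$ large, Eq.~(\ref{local}) then gives $u\ge1/2$ on an interval of length $2R$. From that time on, $u$ lies above a solution $U^y$ of the medium $a=3/10$, and the channel spreads at a speed bounded below.

It remains to count layers. Those wider than $w_c\pm C_1$ have density $\rho e^{-\lambda(w_c\pm C_1)}$, which by Eq.~(\ref{wc}) is within constant factors of $1/t_{\rm I}$. The widths are independent. With probability at least $1-e^{-s/C}-o(1)$, an opening layer therefore lies close enough for its channel to reach the origin by time $st_{\rm I}/2$. In that event $u(0,st_{\rm I})\to1$ by Eq.~(\ref{arrive}).

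With probability at least $e^{-Cs}-o(1)$, no layer wider than $w_c-C_1$ meets $[-3st_{\rm I},3st_{\rm I}]$. Set $p=\kappa^2$ outside this interval. By Eq.~(\ref{local}) this changes $u(0,t)$ by $o(1)$ for $t\le st_{\rm I}$, and the modified medium has only narrow layers. In that event $u(0,st_{\rm I})\to0$, and $u(0,t)\le\theta+r/8+o(1)$ at all earlier times. Since $\theta+r/8<1-1/e$, these bounds prove (I).

We turn to (II), where a channel opens through a linear instability. Write
\begin{equation}
f(u;a)=(E-p)u+u^2(1+a-u),\quad E=\epsilon-\theta,
\label{lin}
\end{equation}
and let ${\cal H}=-\partial_x^2+p$. Call layer $j$ a \emph{nucleus} if
\[
L_j\equiv w_j+\ell_j^-+\ell_j^+\ge\pi/\sqrt\epsilon .
\]
By independence, the density of nuclei at small $\epsilon$ is exactly the $n$ of Eq.~(\ref{ess}). Call a layer \emph{wide} if $w_j>3\pi/(4\sqrt\epsilon)$. Put $\zeta=\epsilon^{1/8}$ and $N=\lceil\epsilon^{-1/2}\rceil$.

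Consider the window $|x|\le\Lambda/n$, with $\Lambda$ fixed. With probability tending to one it has three properties:

(a) no layer has $|L_j-\pi/\sqrt\epsilon|\le\zeta$;

(b) no two wide layers are within $2N+1$ places;

(c) no layer is wider than $2\pi/\sqrt\epsilon$.

\noindent Indeed, the expected numbers of violations are $O(\zeta)$, $O(Ne^{-\pi\lambda/(2\sqrt\epsilon)})$ and $O(e^{-\pi\lambda/\sqrt\epsilon})$.

Truncating Eq.~(\ref{ell}) after $N$ steps changes $L_j$ by much less than $\zeta$, so by (a) it selects the same nuclei. Each truncated event is independent of those more than $2N$ places away, and the expected number of closer pairs vanishes, as in (b). These are the conditions for Chen-Stein Poisson approximation \cite{agg}. The law of large numbers converts layer labels into positions. Thus the positions of the nuclei, multiplied by $n$, tend to a Poisson process of unit density.

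Cut the window into blocks at midpoints of slabs. Each wide layer forms a block together with its $N$ neighbors on either side, and each remaining layer forms a block by itself. All blocks have length $O(1/\epsilon)$. Define $k_\pm$ by $\pi/k_\pm=\pi/\sqrt\epsilon\mp\zeta/2$, so that
\[
k_\pm^2-\epsilon=\pm[1+o(1)]\,\gamma/\pi,\qquad\gamma=\epsilon^{13/8}.
\]
We claim that a block containing a nucleus has a Dirichlet eigenvalue of ${\cal H}$ below $k_-^2$, and that every other block has all its Neumann eigenvalues above $k_+^2$.

To see this, integrate ${\cal H}\psi=k^2\psi$, with $k=k_\pm$, inward from each end of the block, using the relevant boundary condition. On entering the first layer, $l=\psi/\psi'$ lies between positive constants, the derivative being taken inward. In a layer $\psi\propto\sin k(x+\hat l)$, where $\hat l=k^{-1}\arctan(kl)=l+O(\epsilon)$. If the layer is not wide, the phase stays below $0.8\pi$. Then $\psi$ stays positive and leaves with
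\[
\psi'/\psi=k\cot k(w+\hat l)=(w+l)^{-1}+O(\sqrt\epsilon).
\]
The next slab turns a logarithmic derivative $\mu$ into the ratio $(1+\mu\sigma/\kappa)/(\kappa\sigma+\mu)+O(\epsilon)$. One step therefore maps $l$ to $M(w+l)+O(\sqrt\epsilon)$. Since $M$ is a contraction, the two solutions reach a wide central layer with $l^\pm=\ell_j^\pm+O(\sqrt\epsilon)$.

By Sturm's theorem the lowest eigenvalue is below or above $k^2$ according as $w_j+\hat l^-+\hat l^+$ is above or below $\pi/k$. For wide layers the claim follows from (a), since $\sqrt\epsilon\ll\zeta$. For a single-layer block the sum is at most $3\pi/(4\sqrt\epsilon)+C<\pi/k_+$.

Every nucleus opens a channel quickly. Let $\chi$ be the Dirichlet ground state of its block, with eigenvalue $e_0<k_-^2$ and maximum $\chi(x_0)=1$. By Eq.~(\ref{lin}), $\theta e^{(E-e_0)t}\chi$ is a subsolution until its amplitude reaches $3/4$. This takes a time at most $C\gamma^{-1}\ln(1/\theta)=o(t_{\rm II})$. Since $\chi''\ge-\epsilon$, we have $\chi\ge1-\epsilon R^2/2$ within a distance $R$ of $x_0$. So at that time $u\ge\phi(\cdot-x_0)$. As $a\le p$, from then on $u$ lies above the solution $U^{x_0}$ of the medium $p$. Let $d$ be the distance from the origin to the nearest nucleus. Equations (\ref{arrive}) and (\ref{speed}) give, for any $\delta>0$,
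\begin{equation}
u(0,t)\to1\quad\text{for }t\ge(1+\delta)d/c,
\label{low}
\end{equation}
in probability.

We must also show that nothing else opens a channel, and that the residual order does not speed up the fronts. Let $J=(y_-,y_+)$ be the interval around the origin between two consecutive nucleus blocks. It exists within the window with probability as close to one as we wish, if $\Lambda$ is large. Define $\tilde{\cal H}$ on the whole line by setting $p=\kappa^2$ outside $J$. Neumann cuts can only lower its spectrum, so $\tilde{\cal H}\ge k_+^2\ge E+\gamma/4$.

The kernel of $e^{-t\tilde{\cal H}}$ lies between $e^{-\kappa^2t}G_t$ and $G_t$. For $t\ge1$ its $L^2$ norm in one variable is at most $Ce^{-k_+^2t}$. Using the Schwarz inequality within a distance $4t$, and $G_t$ beyond it, we get
\[
e^{-t\tilde{\cal H}}1\le C\sqrt t\,e^{-k_+^2t}+2e^{-4t}.
\]
Hence the function
\[
q=\theta\int_0^\infty e^{Et}\,e^{-t\tilde{\cal H}}1\,dt
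\]
satisfies $(\tilde{\cal H}-E)q=\theta$ and $\theta\le q\le C\theta\gamma^{-3/2}$. The hypothesis $\theta\le\epsilon^5$ gives $q^2\le C\theta\epsilon^{1/8}$. On $J$, therefore, $q''+f(q;a)\le-\theta+2q^2\le0$, and $q$ is a small stationary supersolution.

We now add two fronts to $q$, speeding them up slightly in the manner of Fife and McLeod \cite{fife}. Fix $0<\eta<m$ and put $\nu=(\epsilon+6\eta)/m$ and $t_1=1+m^{-1}\ln(1/\theta)$. Using the solutions of the medium $p$, define
\[
S=U_-+U_++q,\qquad U_\pm=U^{y_\pm}\big(x,t_1+(1+\nu)t\big).
\]
Initially $S\ge\theta$. Equation (\ref{rate}) gives $U_\pm\ge1-\theta$ at $x=y_\pm$, so $S\ge1$ at the ends of $J$. For $U,h\ge0$ and $a\le1/2$ the cubic satisfies
\begin{align}
f(U+h)-f(U)-f(h)&=Uh\,[2(1+a)-3U-3h]\nonumber\\
&\le3h\,g(U).
\label{cubic}
\end{align}
As long as both $U_\pm(0,t)\le\eta$, Eq.~(\ref{ahead}) shows that at each point one of $U_\pm$ is at most $\eta$. Also $q\le\eta$ for small $\epsilon$. Apply Eq.~(\ref{cubic}) first to the larger of $U_\pm$, with $h$ the rest of $S$, and then to the smaller, with $h=q$. Together with $f(U;a)=f(U;p)+Eg(U)$ and Eq.~(\ref{rate}), this gives
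\[
S_t-S_{xx}-f(S;a)\ge(\nu m-\epsilon-6\eta)\sum_\pm g(U_\pm)=0 .
\]
Thus $u(0,t)\le3\eta$ until $t_1+(1+\nu)t$ reaches $\min_\pm\tau(y_\pm,0)-C_\eta$. Letting $\epsilon\to0$ and then $\eta\to0$, we obtain
\begin{equation}
u(0,t)\to0\quad\text{uniformly for }t\le(1-\delta)d/c,
\label{up}
\end{equation}
in probability. The Poisson limit gives ${\rm Prob}(d>cst_{\rm II})\to e^{-s}$. With Eqs.~(\ref{low}) and (\ref{up}), this proves (II).

Within the model, these results confirm the suggestion of Ref.~\cite{hend} that the divergence comes from the spacing of the channels. The speed of a channel wall stays finite at $I^*$. The two empirical laws correspond to two ways in which a layer can fail to open. With appreciable residual order it is overrun from its edges, and the critical width is logarithmic in $\epsilon$. With very little residual order it is linearly stable, and the critical width grows as $\epsilon^{-1/2}$. The exponent in Eq.~(\ref{power}) is not universal, so a drift with field is to be expected. Since $\theta=V(0)/V_f$, there is a direct test: $\alpha\sqrt{\theta(1-\theta)}$ should be the same for preparations that differ only in $\theta$.

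Equations (\ref{low}) and (\ref{up}) also determine the fluctuations in regime (II). By stationarity they hold at every point, so the ordered region is asymptotically a union of intervals of length $2ct$ centered on Poisson points. Between contacts a distance $L\sim1/n$ apart, $V(t)$ is then piecewise linear, with slopes that are integer multiples of $cV_f/L$. This may account for the several time scales reported just above $I^*$ \cite{hend}. Two points a distance $x$ apart are both still disordered at $t=st_{\rm II}$ with probability $e^{-s-\min(s,nx)}$. Integrating the covariance gives, for $nL\gg1$,
\begin{equation}
{\rm Var}(V/V_f)\simeq\frac{2}{nL}\,e^{-2s}(e^s-1-s).
\end{equation}
The scatter between realizations thus measures $n$, and $t_r$ then measures $c$.

The model has limits. It treats pinning as uniform along a channel, and it omits thermal activation and the injection of disorder at the edges \cite{paltiel}. It also excludes pinned channel walls, which steady partial flow would require. In regime (I) we have bounded the relaxation between two exponentials but have not shown that it is a single one. Finally, a finite sample must contain a channel in order to anneal, which cuts off the divergence. A 4~mm crystal at 0.5~T spans only about $6\times10^4$ flux-line spacings. Part of the nearly five decades observed in Ref.~\cite{hend}, over a threefold range of current, would therefore have to come from the smooth current dependence of the wall speed. We do not claim a fit to those data.

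In conclusion, one bistable equation with random pinning yields both proposed forms for the divergence of the annealing time. We have obtained the exponent and logarithmic correction of the power law, and the constant, prefactor and relaxation curve of the essential singularity. Pulse experiments with controlled initial order and closely spaced contacts could determine which regime a given crystal occupies.

\end{document}
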